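\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title{Jet schemes of toric varieties fibered in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\geq 1$ we find the irreducible components, and their dimensions, of the $m$-th jet scheme of any Gorenstein or terminal affine toric threefold. The result holds for toric families of reduced surfaces over an affine space of any dimension, apart from one configuration which first occurs in dimension five. For an arbitrary affine toric variety in characteristic zero, we compute the dimension of each jet scheme and its components of maximal dimension.
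\end{abstract}

\maketitle

\section{Introduction}

Arc spaces entered singularity theory through the work of Nash \cite{N}, and jet schemes are now a standard tool in motivic integration \cite{DL} and in birational geometry \cite{EM}. For a toric variety the arc space is well understood \cite{I}, \cite{IK}. The jet schemes are harder to describe, because most of their points need not lift to arcs. In characteristic zero each Nash family of arcs gives a family of jets of high order \cite{dFW}, but there are usually many other families.

Mourtada determined all the components for normal toric surfaces \cite{Mo1}, \cite{Mo2}. Cobo and Mourtada \cite{CM} point out the absence of such a result in higher dimension. The closest results there concern special cases. Normal toric local complete intersections have irreducible jet schemes \cite{Mu}, and matrices of rank one are covered by the work on determinantal varieties \cite{Y}, \cite{D}.

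In this note we go beyond surfaces. For an arbitrary affine toric variety $X$ in characteristic zero, we cut the jet scheme $X_m$ into finitely many explicit smooth pieces. This gives the dimension of $X_m$, its largest components, and a numerical condition which ensures that a piece is dense in a component (Theorem \ref{general}).

Our main result, Theorem \ref{main}, holds in every characteristic. It concerns the toric variety of dimension $r+2$ attached to $r$ lattice polygons, bounded or not. This variety is a family of reduced surfaces over $\A^r$. We show that the components are read from the iterated interior hulls of the Minkowski sums of the polygons. The classification is complete, for all $m$, when the dimension is at most four, and in every dimension when the polygons are unbounded. The case $r=0$ is the main theorem of \cite{Mo1}. The case $r=1$ includes all Gorenstein and all terminal affine toric threefolds (Corollary \ref{three}). For a Gorenstein threefold of embedding dimension at least six and $m$ large, the components with index of speciality $1$ correspond to the compact divisors of a crepant resolution (Corollary \ref{crepant}).

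We do not classify the components for all toric varieties. For three or more bounded polygons our criterion remains sufficient, and it is necessary unless a certain hexagon appears. This exception cannot be removed (Remark \ref{sharp}).

Several of our tools are classical. Stratifying by orders of monomials is in the spirit of \cite{I} and \cite{Mu}. The families come from Altmann's construction \cite{A}, and their equations are primitive relations in the sense of Batyrev \cite{B}. Iterated interior hulls are the onion skins of Haase and Schicho \cite{HS}. As in \cite{Mo1}, we exclude inclusions by comparing orders of contact with dimensions. The main new point is that, whenever this comparison fails, the jets can be deformed.

\section{Jet schemes of toric varieties}

Let $\K$ be an algebraically closed field and let $X\subset\A^e$ be an affine $\K$-variety. Throughout we put $n=m+1$. The points of $X_m$ are the solutions of the equations of $X$ in $\K[t]/(t^n)$. We write $\ord$ for the order in $t$. Integer vectors are compared coordinatewise, and $|s|$ is the sum of the coordinates of $s$. We refer to \cite{CLS} for toric geometry.

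Suppose that $X$ is toric, not necessarily normal, and defined by binomials $x^{\alpha_h}-x^{\beta_h}$. Let $W_m$ be the set of $w\in\{0,\dots,n\}^e$ such that
$$\min(w\cdot\alpha_h,n)=\min(w\cdot\beta_h,n)\quad\text{for all }h.$$
Let $Z_w\subset X_m$ be the set of jets with $\ord x_i=w_i$ for all $i$, where the order of $0$ is taken to be $n$. For $w\in W_m$ and $0\leq j\leq m$ we set
$$G_j(w)=\Z^{\{i\,:\,w_i\leq j\}}\big/\langle\alpha_h-\beta_h: w\cdot\alpha_h\leq j\rangle,\qquad d(w)=\sum_{j=0}^m\rk G_j(w).$$

\begin{thm}\label{general}
Assume that $\K$ has characteristic zero. Then $X_m$ is the disjoint union of the $Z_w$, $w\in W_m$, and
$$Z_w\simeq\Hom(G_m(w),\K^*)\times\prod_{j=0}^{m-1}\Hom(G_j(w),\K).$$
Hence $\dim X_m=\max d(w)$, and every irreducible component of $X_m$ is the closure of a connected component of some $Z_w$. If $d(w')\leq d(w)$ for all $w'\leq w$ in $W_m$, then each of the $\#G_m(w)_{\rm tors}$ connected components of $Z_w$ is dense in a component of $X_m$ of dimension $d(w)$.
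\end{thm}

\begin{proof}
The vector of orders of a jet lies in $W_m$. Fix $w\in W_m$. For $w_i\leq m$ we can write, in a unique way,
$$x_i=z_it^{w_i}\exp\Big(\sum_{b=1}^{m-w_i}\xi_{ib}t^b\Big),\qquad z_i\in\K^*,\ \xi_{ib}\in\K.$$
An equation with $w\cdot\alpha_h\geq n$ imposes no condition. Any other equation says that $z^{\alpha_h-\beta_h}=1$ and that $\sum_i(\alpha_{hi}-\beta_{hi})\xi_{ib}=0$ for $b\leq m-w\cdot\alpha_h$. So the conditions are that $z$ is a character of $G_m(w)$ and that $(\xi_{ib})_i\in\Hom(G_{m-b}(w),\K)$. Finally, if a connected component of $Z_w$ lies in the closure of a different connected component of some $Z_{w'}$, then $w'\leq w$ by semicontinuity, and $d(w')>d(w)$.
\end{proof}

\section{Jet schemes of toric varieties fibered in surfaces}

From now on the characteristic is arbitrary. Fix a strictly convex rational cone $\tau\subset\R^2$, possibly zero. A \emph{polygon} is the sum of $\tau$ and the convex hull of a finite nonempty subset of $\Z^2$. It may be unbounded, or of dimension less than two. Its support function is $\varphi_Q(u)=-\min_Qu$, for $u\in\tau^\vee$. This function is convex, and $\varphi_{P+Q}=\varphi_P+\varphi_Q$.

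Given polygons $Q_1,\dots,Q_r$, let $X=X(Q_1,\dots,Q_r)$ be the toric variety of the cone in $\R^2\times\R^r$ generated by $\tau\times\{0\}$ and the $Q_a\times\{e_a\}$. For $s\in\N^r$ we put $Q(s)=\tau+\sum s_aQ_a$.

For $r=0$ we get all normal affine toric surfaces. A three-dimensional cone is obtained with $r=1$ when some nonzero integral linear form takes only the values $0$ and $1$ on its primitive generators. Gorenstein threefolds are the case $\tau=0$. A terminal toric threefold singularity is either the ordinary double point or a quotient $\frac1N(1,-1,a)$ with $a$ prime to $N$ \cite[\S 11.4]{CLS}. For the latter, the product of the first two coordinates gives the required form.

By a \emph{fan} we mean a regular fan $\Sigma$ with support $\tau^\vee$. We list its primitive vectors $u_1,\dots,u_k$ in order, cyclically if $\tau=0$. When $u_i$ has two neighbours we write $u_{i-1}+u_{i+1}=c_iu_i$. Any refinement of fans is a sequence of \emph{blow-ups}, that is, insertions of a vector $u_i+u_{i+1}$. Let $h_\Sigma$ be the function which is linear on the cones of $\Sigma$ and equal to $1$ on each $u_i$.

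The fan is \emph{adapted} to $Q$ if $\varphi_Q$ is linear on its cones. If $\dim Q=2$ there is a coarsest adapted fan $\Sigma(Q)$. Its vectors form the Hilbert bases of the cones of the normal fan of $Q$, and we denote their number by $k(Q)$. If $\dim Q<2$ we put $k(Q)=0$.

Let $\Sigma$ be adapted to all the $Q_a$, and put $\varphi=(\varphi_{Q_1},\dots,\varphi_{Q_r})$. For a lattice vector $u\in\tau^\vee$, let $x_u$ be the monomial with exponent $(u,\varphi(u))$. Put $x_i=x_{u_i}$, and let $y_a$ be the monomial with exponent $(0,e_a)$. The $y^bx_u$, $b\in\N^r$, form a basis of $\K[X]$, and $x_u=x_i^\alpha x_{i+1}^\beta$ if $u=\alpha u_i+\beta u_{i+1}$ with $\alpha,\beta\geq0$. Thus $X\subset\A^{k+r}$ has codimension $k-2$. For a function $f$ we write $\partial f(u,v)=f(u)+f(v)-f(u+v)$.

\begin{lem}\label{eq}
Suppose that $\Sigma$ is not complete with three rays. Then the ideal of $X$ is generated by the binomials
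$$E_{ij}=x_ix_j-y^{\partial\varphi(u_i,u_j)}x_{u_i+u_j},$$
for $u_i,u_j$ distinct and not adjacent. Moreover, a function $f$ which is linear on the cones of $\Sigma$ is convex as soon as $\partial f(u_i,u_j)\geq0$ for these pairs.
\end{lem}

\begin{proof}
A monomial in the $x_i$ which is not supported on a cone is divisible by some such $x_ix_j$, and we rewrite it by $E_{ij}$. Choose a strictly convex integral support function $g$ on $\Sigma$, and give $x_i$ the weight $g(u_i)$. Each rewriting preserves the sum $u$ of the vectors and lowers the weight, which stays at least $g(u)$. So the process ends at a basis element $y^bx_u$. This proves the first claim. Applied to $x_ux_v$, the process expresses $\partial f(u,v)$ as a sum of terms $\partial f(u_i,u_j)$, which proves the second.
\end{proof}

In the excluded case, $X$ is a hypersurface $x_1x_2x_3=y^b$.

We call $Q$ \emph{peelable} if $k(Q)\geq4$ and $Q$ has an interior lattice point. We then denote by $Q^{(1)}$ the convex hull of its interior lattice points.

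\begin{lem}\label{peel}
\begin{enumerate}
\item If $Q$ is peelable, then $Q^{(1)}$ is a polygon with support function $\varphi_Q-h_{\Sigma(Q)}$.
\item If $k(Q)\geq4$ and $Q$ is not peelable, then $k(Q)=4$, and $\Sigma(Q)$ has opposite vectors $u_i,u_j$ with $\partial\varphi_Q(u_i,u_j)=1$.
\item If $P$ is a peelable Minkowski summand of $Q$, then $Q$ is peelable and $P^{(1)}$ is a Minkowski summand of $Q^{(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k(Q)\geq4$ and $h=h_{\Sigma(Q)}$. For a non-adjacent pair,
$$\partial(\varphi_Q-h)(u_i,u_j)=\partial\varphi_Q(u_i,u_j)+h(u_i+u_j)-2.$$
If $\partial\varphi_Q(u_i,u_j)=0$, then $u_i$ and $u_j$ lie in one cone of the normal fan. Their sum is nonzero and is not in the Hilbert basis of that cone, so $h(u_i+u_j)\geq2$. Hence the displayed number is negative only if $u_i=-u_j$ and $\partial\varphi_Q(u_i,u_j)=1$.

If this happens, $Q$ lies between two consecutive lattice lines and has no interior lattice point. At most two of its edges join these lines, and the normal of each forms a basis with $u_i$. So $k(Q)=4$. If it does not happen, $\varphi_Q-h$ is convex by Lemma \ref{eq}. It then defines a polygon whose lattice points are the interior lattice points of $Q$. This proves (1) and (2).

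In (3), the fan $\Sigma(Q)$ refines $\Sigma(P)$ and $Q$ contains a lattice translate of $P$, so $Q$ is peelable. We check that
$$\varphi_{Q^{(1)}}-\varphi_{P^{(1)}}=(\varphi_Q-\varphi_P)+(h_{\Sigma(P)}-h_{\Sigma(Q)})$$
is convex across each ray of $\Sigma(Q)$. Across a ray which is not in $\Sigma(P)$, the function $\varphi_{P^{(1)}}$ is linear. On a ray of $\Sigma(P)$ the nonnegative function $h_{\Sigma(P)}-h_{\Sigma(Q)}$ vanishes, so it is convex there.
\end{proof}

\begin{defi}
Put $Q^{(0)}=Q$, and $Q^{(j+1)}=(Q^{(j)})^{(1)}$ as long as $Q^{(j)}$ is peelable. Let $k_j(Q)=k(Q^{(j)})$, with $k_j(Q)=0$ if $Q^{(j)}$ is not defined. We set
$$\psi(Q,\delta)=\sum_{0\leq j<\delta}\max\{k_j(Q)-4,\,0\},\qquad\psi(s,\delta)=\psi(Q(s),\delta).$$
We also define finite sets of \emph{labels} $\Pi_\nu(Q)$. The set $\Pi_0(Q)$ has one element. For $\nu\geq1$, the set $\Pi_\nu(Q)$ consists of:
\begin{itemize}
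\item one label for each vertex of $Q$;
\item $\min(l,\nu)-1$ labels for each bounded edge of lattice length $l$ (a segment has one edge);
\item if $Q$ is $l$ times a unimodular triangle, $\binom{\min(l,\nu)-1}{2}$ further labels, called \emph{inner}.
\end{itemize}
\end{defi}

By Lemma \ref{peel}, $k_j(Q(s))$ is non-increasing in $j$ and non-decreasing in $s$.

It is convenient to replace jets by their lifts to $\K[[t]]$. A \emph{cylinder} is a subset of $\K[[t]]^N$ defined by a constructible condition on finitely many coefficients. Closures, irreducibility and codimension are computed on these coefficients. Let $P,Q_1,\dots,Q_r$ be polygons and let $\Sigma$ be adapted to all of them. We denote by
$$J_n(P;Q_1,\dots,Q_r)\subset\K[[t]]^{k+r}$$
the cylinder of those $(x,y)$ for which $(x,t,y)$ satisfies the equations of $X(P,Q_1,\dots,Q_r)$ modulo $t^n$. For $r=0$ we write $J_n(P)$. The \emph{excess} of an irreducible subcylinder $C$ is $(k-2)n-\codim C$.

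Since $\varphi_\tau=0$, the cylinder $J_n(\tau;Q_1,\dots,Q_r)$ is the inverse image of $X_m$. We identify the irreducible components of these two sets. A component of excess $\varepsilon$ has dimension $(r+2)n+\varepsilon$ in $X_m$.

\begin{lem}\label{red}
Write $J=J_n(P;Q_1,\dots,Q_r)$.
\begin{enumerate}
\item A blow-up of $\Sigma$ adds to $J$ one coordinate, subject only to being congruent to $x_ix_{i+1}$ modulo $t^n$. Taking inverse images preserves irreducibility, components and excess.
\item The substitution $y_a=ty'_a$ identifies $J\cap\{\ord y_a\geq1\}$ with $J_n(P+Q_a;Q_1,\dots,Q_r)$, and raises the excess by $1$.
\item The set $J\cap\{\ord y_a=0\}$ is the product of $\K[[t]]^*$ and the cylinder obtained by omitting $Q_a$. The excess is preserved.
\item Suppose that $P$ is peelable, $\Sigma=\Sigma(P)$ and $n\geq2$. The substitution $x=tx'$ identifies $J\cap\{\ord x_i\geq1\text{ for all }i\}$ with $J_{n-2}(P^{(1)};Q_1,\dots,Q_r)$, and lowers the excess by $k-4$.
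\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from the definitions. For (3), divide $x_i$ by the unit $y_a^{\varphi_{Q_a}(u_i)}$. In (4), Lemma \ref{peel} shows that each $E_{ij}$ becomes $t^2$ times the corresponding equation for $P^{(1)}$. The term $(k-2)n$ drops by $2(k-2)$ and the codimension drops by $k$.
\end{proof}

We shall also use the chart $x_i\neq0$. For $u\in\tau^\vee$ and $N$ large, $u+Nu_i$ lies in a cone containing $u_i$. So on this chart the coordinates other than $y$, $x_i$ and its neighbours can be eliminated. If $u_i$ has only one neighbour, no equation is left. Otherwise exactly one is left, of the form
\begin{equation}\label{chart}
x_{i-1}x_{i+1}\equiv t^{l_i}y^{b}x_i^{c_i}\pmod{t^n}.
\end{equation}
Here $l_i$ is the lattice length of the face of $P$ on which $u_i$ is minimal.

\begin{prop}\label{fibre}
The cylinder $J_n(Q)$ is the union of distinct irreducible closed cylinders $D^{\delta,p}$, where
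$$0\leq\delta\leq n/2,\qquad Q^{(\delta)}\text{ is defined},\qquad p\in\Pi_{n-2\delta}(Q^{(\delta)}).$$
The excess of $D^{\delta,p}$ is $\psi(Q,\delta)$. On $D^{\delta,p}$ we have $\min_i\ord x_i\geq\delta$, with equality at the generic point unless $p$ is inner.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Lemma \ref{red}(1), the statement does not depend on the adapted fan. Let $n\geq1$.

Consider a congruence $\xi_1\cdots\xi_q\equiv t^l\pmod{t^n}$. Its components are the closures of the sets of solutions with $\ord\xi_j=b_j$, where $\sum b_j=\min(l,n)$. Each has codimension $n$.

We first treat the open subset of $J_n(Q)$ where some $x_i$ is a unit. The chart $x_i\neq0$ of $X(Q)$ is the toric chart of the face of $Q$ on which $u_i$ is minimal. Two charts meet in the chart of the common face, and they share no point of $J_n(Q)$ if the faces are disjoint. A vertex gives one component. A half-line gives only the component of its vertex. By \eqref{chart}, an edge of length $l$ gives $\min(l,n)+1$ components, and the two extreme ones are those of its vertices. All these have excess $0$. Their closures are the $D^{0,p}$ with $p$ not inner.

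It remains to consider the points where no $x_i$ is a unit. If $\dim Q<2$ there are none, because some $x_i$ is invertible on $X(Q)$. So let $\dim Q=2$ and $\Sigma=\Sigma(Q)$. If $n=1$, these points lie over the origin of the special fibre of $X(Q)\to\A^1$, which is in the closure of the rest of that fibre. For $n\geq2$ there are four cases.

\emph{$Q$ is peelable.} Lemma \ref{red}(4) and the induction hypothesis give the $D^{\delta,p}$ with $\delta\geq1$, and their excess.

\emph{$k(Q)\geq4$ and $Q$ is not peelable.} By Lemma \ref{peel}(2), one equation reads $x_ix_j\equiv t$. So there are no such points.

\emph{$k(Q)=3$ and $Q$ is bounded.} Then $Q$ is $l$ times a unimodular triangle, and the equation is $x_1x_2x_3\equiv t^l$. The components with $b_1,b_2,b_3>0$ correspond to the inner labels.

\emph{$k(Q)\leq3$ and $Q$ is unbounded.} For $k=2$ there is no equation. For $k=3$ the only equation is $x_1x_3\equiv t^lx_2^{c_2}$, so every component has codimension at most $n$. The solutions with $\ord x_2=b$ have codimension $n+b$. Hence $x_2$ is generically a unit on every component, and no new component appears.

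The sets obtained are distinct by construction and by the statement on orders, since inner labels occur only for the last polygon of the sequence.
\end{proof}

We return to $X=X(Q_1,\dots,Q_r)$. By Lemma \ref{red}(2) and (3), the part of $J_n(\tau;Q_1,\dots,Q_r)$ where $\ord y=s$ is the product of $(\K[[t]]^*)^r$ and $J_n(Q(s))$. Let $C_m^{s,\delta,p}$ be the closure of the subset corresponding to $D^{\delta,p}$. It is defined when
\begin{equation}\label{range}
s\in\N^r,\quad 0\leq\delta\leq n/2,\quad Q(s)^{(\delta)}\text{ is defined},\quad p\in\Pi_{n-2\delta}(Q(s)^{(\delta)}).
\end{equation}
These cylinders are irreducible and distinct, and $C_m^{s,\delta,p}$ has excess $\psi(s,\delta)-|s|$. Every component of $X_m$ is one of them, because each $y_a$ has finite order at the generic point of a cylinder. The next two lemmas serve to discard those which are not components.

\begin{lem}\label{low}
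A component of $J_n(P;Q_1,\dots,Q_r)$ has nonnegative excess in each of the following cases:
\begin{enumerate}
\item some $x_i$ is a unit at its generic point;
\item $k\leq4$;
\item $k=5$ and $\Sigma$ is complete.
\end{enumerate}
\end{lem}

\begin{proof}
Case (1) follows from \eqref{chart} by counting equations. The same count applies if $k\leq3$, or if $k=4$ and $\Sigma$ is complete, since there are then $k-2$ equations.

For the other cases we use the following \emph{pull-back principle}. Under a morphism of affine spaces, the inverse image of an irreducible subvariety of codimension $c$ has all its components of codimension at most $c$.

We apply it to the jet schemes of two varieties: the $2\times q$ matrices of rank at most $1$, and the alternating $5\times5$ matrices of rank at most $2$. These jet schemes are irreducible, of codimensions $(q-1)n$ and $3n$. This is known (see \cite{Mu}, \cite{DS}), and here is the argument. Over $\K[[t]]$, a $2\times q$ matrix can be made diagonal. Inserting a constant $\epsilon$ in position $(1,2)$ then changes no $2\times2$ minor. An alternating matrix can be brought to the form $\alpha\,e_1\wedge e_2+\beta\,e_3\wedge e_4$, and adding $\epsilon\,e_1\wedge e_3$ changes no $4\times4$ Pfaffian. In both cases the jets centered at smooth points are therefore dense.

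If $k=4$ and $\Sigma$ is not complete, then $c_2,c_3\geq1$. The $E_{ij}$ are the $2\times2$ minors of
$$\begin{pmatrix}x_1&x_2&B\\ A&x_3&x_4\end{pmatrix}$$
for suitable monomials $A,B$ in $t,x,y$.

A complete fan with five rays is a blow-up of a Hirzebruch fan. It can be numbered so that $u_1+u_3=u_2$, $u_2+u_4=u_3$ and $c_4\geq1$. For suitable monomials $A,B,C$ the equations are
$$x_1x_3=Ax_2,\quad x_2x_4=Bx_3,\quad x_3x_5=Cx_4,\quad x_1x_4=AB,\quad x_2x_5=BC.$$
These are the Pfaffians of the alternating matrix whose rows above the diagonal are $(0,x_2,B,x_1)$, $(x_3,x_4,A)$, $(0,C)$ and $(x_5)$.
\end{proof}

A fan is \emph{hexagonal} if its vectors are $\pm u,\pm v,\pm(u+v)$ for a basis $u,v$.

\begin{lem}\label{fans}
Let $P_1,\dots,P_q$ be polygons with $k(P_a)\leq4$ and $k(P_a+P_b)\leq5$ for all $a,b$. Suppose that $k(\sum P_a)\geq5$, and let $\Sigma=\Sigma(\sum P_a)$.
\begin{enumerate}
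\item If $\tau\neq0$, then $\Sigma$ has five rays, with $c_2=c_4=1$ and $c_3\geq2$.
\item If $\tau=0$, then either $\Sigma$ has five rays, or $q\geq3$ and $\Sigma$ is hexagonal.
\end{enumerate}
\end{lem}

\begin{proof}
We may discard the $P_a$ which are points. Let $S_a$ be the set of vectors of $\Sigma(P_a)$, or the pair of primitive normals if $\dim P_a=1$. The fan of a two-dimensional partial sum is the coarsest fan containing the corresponding sets $S_a$.

(1) Suppose that $\tau^\vee$ is the upper half-plane. Each $S_a$ consists of $\pm(1,0)$ and of vectors $(j,1)$. The condition on pairs confines $j$ to three consecutive values, so $(c_2,c_3,c_4)=(1,2,1)$.

If $\tau$ is two-dimensional, every $\Sigma(P_a)$ refines $\Sigma(\tau)$. They are not all equal, so $k(\tau)\leq3$. Take $\Sigma(\tau)$ if it has three rays, and its unique blow-up otherwise. Blowing up both cones of this fan gives a fan with five rays which contains every $S_a$. It must be $\Sigma$.

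(2) Suppose that $\Sigma$ has at least six rays. Then $q\geq3$. Note that a linear form which is positive on an element of $S_a$ is negative on another one.

\emph{Suppose that $S_1$ has four elements.} Write $S_1=\{u,-u,v,v'\}$, where $u=(1,0)$ and $v,v'$ have second coordinates $1,-1$. Each $S_a$ has at most one element outside $S_1$, and this is one of $v\pm u$, $v'\pm u$. The fan $\Sigma$ is obtained by adding to $S_1$ those which occur, so at least two occur.

Assume that $v+u\in S_2$ and $v-u\in S_3$. The fan $\Sigma(P_2+P_3)$ is strictly coarser than the fan with vectors $S_1\cup\{v\pm u\}$. So it omits a vector of $S_1$ which is the sum of its neighbours there. This vector can only be $\pm u$, and then $v'=-v$. Taking $v=(0,1)$ and looking at first coordinates, we find $-u\in S_2$ and $u\in S_3$, a contradiction. Likewise $v'+u$ and $v'-u$ cannot both occur.

So exactly two new vectors occur, an upper one in $S_2$ and a lower one in $S_3$. Looking at second coordinates, we find $v'\in S_2$ and $v\in S_3$. Hence $u$ or $-u$ is the sum of its neighbours in $\Sigma$. Write the upper vectors of $\Sigma$ as $z,z+u$ and the lower ones as $z',z'+u$. In both cases $z+z'=-u$, so $\Sigma$ is hexagonal.

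\emph{Suppose that no $S_a$ has four elements, and that $S_1$ has three.} Then each $S_a$ is a pair or a triple with sum zero, and it lies in a double blow-up of $\Sigma(P_1)$. The vectors of a double blow-up either lie in $S_1\cup-S_1$, or are, in suitable coordinates, $S_1=\{(1,0),(0,1),(-1,-1)\}$ together with $(1,1)$ and $(2,1)$. In the second case $(2,1)$ belongs to no pair or triple with sum zero. Thus $S_a\subset S_1\cup-S_1$ for all $a$, and $\Sigma$ is hexagonal.

\emph{Suppose that all the $P_a$ are segments.} The fan of the sum of two non-parallel segments is centrally symmetric, so it has four rays. Hence any two non-proportional normals form a basis. There are then at most three directions, and $\Sigma$ is hexagonal.
\end{proof}

\begin{thm}\label{main}
Let $X=X(Q_1,\dots,Q_r)$ and $m\geq1$. Suppose that $\dim X\leq4$ or that the polygons are unbounded. Then the irreducible components of $X_m$ are exactly the $C_m^{s,\delta,p}$, with $(s,\delta,p)$ as in \eqref{range}, such that
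\begin{equation}\label{star}
\psi(s,\delta)-\psi(s',\delta)\geq|s|-|s'|\quad\text{for all }s'\in\N^r\text{ with }s'\leq s.
\end{equation}
They are pairwise distinct, and
$$\dim C_m^{s,\delta,p}=(r+2)(m+1)+\psi(s,\delta)-|s|.$$
For arbitrary polygons, every component is one of the $C_m^{s,\delta,p}$ and has this dimension. Condition \eqref{star} is still sufficient, and it is necessary unless $\Sigma(Q(s)^{(j)})$ is hexagonal for some $j<\delta$.
\end{thm}

\begin{proof}
Write $C=C_m^{s,\delta,p}$.

\textbf{The condition is sufficient.} If $C$ is not a component, it is strictly contained in some $C_m^{s',\delta',p'}$. Then $s'\leq s$ by semicontinuity, and
$$\psi(s',\delta')-|s'|>\psi(s,\delta)-|s|.$$
We claim that $\psi(s',\delta')\leq\psi(s',\delta)$, so that \eqref{star} fails. If $p$ is not inner, then $\delta'\leq\delta$ by Proposition \ref{fibre}. If $p$ is inner, then $k_j(Q(s'))\leq k_j(Q(s))\leq3$ for all $j\geq\delta$. The claim follows in both cases.

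\textbf{The condition is necessary.} Suppose that \eqref{star} fails, and take a maximal $s'\leq s$ for which it fails. Put $d=s-s'$ and $I=\{a:d_a>0\}$. For $0\neq g\leq d$ in $\N^r$, the inequality \eqref{star} holds for $s'+g$. Hence
\begin{equation}\label{small}
\psi(s'+g,\delta)-\psi(s',\delta)\leq|g|-1.
\end{equation}
Let $b\leq\delta$ be the largest integer such that $k_j(Q(s'))\geq5$ for all $j<b$. Then $P=Q(s')^{(b)}$ is defined by Lemma \ref{peel}(2), and $\psi(s',b)=\psi(s',\delta)$.

We claim that
\begin{equation}\label{sum}
Q(s'+g)^{(j)}=Q(s')^{(j)}+Q(g)\qquad(g\leq d,\ j\leq b).
\end{equation}
This is clear for $j=0$. Assume it for some $j<b$, and let $a\in I$. By \eqref{small} we have $\psi(s'+e_a,\delta)\leq\psi(s',\delta)$. Each term of $\psi$ is non-decreasing in $s$, so $k_j(Q(s'+e_a))=k_j(Q(s'))$. Therefore $\Sigma(Q(s')^{(j)})$ is adapted to $Q_a$. It is thus the fan of all the polygons $Q(s')^{(j)}+Q(g)$, and Lemma \ref{peel}(1) gives \eqref{sum} for $j+1$.

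We now apply Lemma \ref{red}. We substitute $y_a=t^{s'_a}y'_a$ and remove the units $y'_a$ with $a\notin I$. Then, for $j=0,\dots,b-1$, we pass to the fan $\Sigma(Q(s')^{(j)})$ and divide $x$ by $t$. These steps commute with rescaling by units, and by \eqref{sum} they are the first $b$ steps in the construction of $C$. So $C$ is obtained from an irreducible subcylinder
$$C'\subset J':=J_{n-2b}(P;Q_a,\ a\in I),$$
whose excess is $\psi(s,\delta)-\psi(s',\delta)-|d|<0$. If $C$ is a component of $X_m$, then $C'$ is a component of $J'$. We show that this is impossible.

Put $\bar Q=Q(s)^{(b)}=P+Q(d)$. If $b=\delta$ and $p$ is not inner, some $x_i$ is generically a unit on $C'$, and Lemma \ref{low}(1) applies. Otherwise $\dim\bar Q=2$, and we pass to the fan $\Sigma(\bar Q)$. If $k(\bar Q)\leq4$, Lemma \ref{low}(2) applies.

There remains the case $b<\delta$ and $k(\bar Q)\geq5$. By \eqref{small} and \eqref{sum},
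$$k(P+Q(g))\leq|g|+3\qquad(0\neq g\leq d).$$
In particular this case does not occur when $|d|=1$. So we have already proved, for arbitrary polygons, the following statement:
\begin{equation}\label{one}
\text{if $s_a>0$ and $\psi(s-e_a,\delta)=\psi(s,\delta)$, then $C$ is not a component.}
\end{equation}
In general, the polygons $P+Q_a$, $a\in I$, satisfy the assumptions of Lemma \ref{fans}, and the fan of their sum is $\Sigma(\bar Q)$. Our hypotheses exclude the hexagonal case, and Lemma \ref{low}(3) settles the complete fans with five rays.

We are left with an incomplete fan with five rays, $c_2=c_4=1$ and $c_3\geq2$. For suitable monomials $A,B,H$ the equations of $J'$ are
\begin{equation}\label{format}
\begin{aligned}
x_1x_3&=Ax_2,& x_3x_5&=Bx_4,& x_2x_4&=Hx_3^2,\\
x_1x_4&=AHx_3,& x_2x_5&=BHx_3,& x_1x_5&=ABH.
\end{aligned}
\end{equation}
Let $F\subset\A^8$ be defined by \eqref{format}, with $A,B,H$ regarded as independent variables. By the pull-back principle, it suffices to show that all components of the jet schemes of $F$ have nonnegative excess.

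The variety $F$ is itself of the form $X(F_1,F_2,F_3)$. Its fan has $(c_2,c_3,c_4)=(1,2,1)$, and $F_1,F_2,F_3$ each have a single bounded edge, of length one, with normals $u_2,u_4,u_3$ respectively. The polygon $F(s)$ has $k=5$ exactly when $s_1,s_2>0$. Peeling it then lowers $s_1$ and $s_2$ by one and keeps $s_3$. So for $F$ we have
$$\psi(s,\delta)=\min(\delta,s_1,s_2).$$
By \eqref{one}, $H$ is generically a unit on every component. Where $H$ is a unit, the equations \eqref{format} are equivalent to the vanishing of the $2\times2$ minors of
$$\begin{pmatrix}x_1&x_2&Hx_3&HB\\ A&x_3&x_4&x_5\end{pmatrix}.$$
The pull-back principle for $2\times4$ matrices completes the proof.
\end{proof}

\begin{rem}
Let $r=0$ and $k(\tau)=e\geq4$, so that $X$ is a toric surface of embedding dimension $e$. Condition \eqref{star} holds trivially. The bounded edges of $\tau^{(\delta)}$ have lengths $(c_i-2)\delta$. For $1\leq\delta\leq\lceil m/2\rceil$ we therefore get
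$$1+\sum_{i=2}^{e-1}\min\{(c_i-2)\delta,\ m+1-2\delta\}$$
components of dimension $2(m+1)+(e-4)\delta$. By the proof of Proposition \ref{fibre}, they cover the fibre over the singular point. This is the main theorem of \cite{Mo1}.
\end{rem}

\begin{rem}\label{sharp}
Let $Q_1,Q_2,Q_3$ be the segments joining $0$ to $(1,0)$, $(0,1)$ and $(1,1)$. Then $X$ is the five-dimensional variety of $3\times3$ matrices of rank at most $1$. For $m=1$, $s=(1,1,1)$ and $\delta=1$, condition \eqref{star} fails at $s'=0$. The corresponding set is the tangent space $\A^9$ at the origin. It is nevertheless a component of $X_1$, because a tangent vector at any other point has rank at most $2$; see also \cite{Y}, \cite{D}. So the exception in Theorem \ref{main} is needed. The same example shows that the numerical condition of Theorem \ref{general} is not necessary in general.
\end{rem}

For threefolds, \eqref{star} reduces to one inequality. Let $X=X(Q)$ and $k=k(Q)$. If $k\leq\max\{4,k(\tau)\}$, then $\psi(s,\delta)$ does not depend on $s$, and the components are the sets with $s=0$. Otherwise some $c_i$ equals $1$, and the corresponding edge gets shorter at each peeling. We then denote by $\ell$ the least $j$ such that $k_j(Q)<k$.

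\begin{cor}\label{three}
Let $X=X(Q)$ be a threefold with $k>\max\{4,k(\tau)\}$. The irreducible components of $X_m$ are the $C_m^{s,\delta,p}$ with
$$(s-1)\ell<\delta\leq\lceil m/2\rceil.$$
They have dimension $3(m+1)-s+\psi(sQ,\delta)$.
\end{cor}

\begin{proof}
By Lemma \ref{peel}, if $k(P)\geq5$ and $s\geq1$, then $(sP)^{(j)}=(s-j)P+jP^{(1)}$ for $0\leq j\leq s$. It follows that $k_j(Q(s))=k$ exactly when $j<s\ell$. This also holds for $s=0$.

If $\delta\leq(s-1)\ell$, then $\psi(s-1,\delta)=\psi(s,\delta)$, so \eqref{star} fails. If $\delta>(s-1)\ell$ and $s'<s$, then
$$\psi(s,\delta)-\psi(s',\delta)\geq\min(\delta,s\ell)-s'\ell\geq(s-1-s')\ell+1\geq s-s',$$
so \eqref{star} holds.
\end{proof}

Following \cite{Mo1}, the \emph{index of speciality} of a component lying over the fixed point is the order of the maximal ideal at its generic point. In Corollary \ref{three} it equals $s$ whenever $s\geq1$, since $\delta\geq s$.

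\begin{cor}\label{crepant}
Let $X=X(Q)$ be a Gorenstein toric threefold with $k(Q)\geq5$, that is, of embedding dimension at least six. For $m$ large, the components of $X_m$ with index of speciality $1$ are in bijection with the interior lattice points of $Q$. Hence they are in bijection with the compact exceptional divisors of a toric crepant resolution of $X$.
\end{cor}

\begin{proof}
These components are the $C_m^{1,\delta,p}$ with $\delta\geq1$. For $m$ large, the labels of $Q^{(\delta)}$ which are not inner correspond to the lattice points on its boundary in $\R^2$. The last polygon of the sequence either has no interior lattice point, or is a multiple of a unimodular triangle. In the second case the inner labels correspond to its interior lattice points. So each interior lattice point of $Q$ is counted exactly once.
\end{proof}

Unlike for toric surfaces, components with the same index of speciality may have different dimensions. Let $T$ be the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$, and let $Q=2T$. Then $k=9$, $\ell=2$ and $(sQ)^{(\delta)}=(2s-\delta)T$. For $1\leq s\leq(m+1)/4$, there are four components of index $s$. Three of them have dimension $3(m+1)+9s-5$, and the fourth has dimension $3(m+1)+9s$.

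\begin{thebibliography}{dFW}

\bibitem[A]{A} K. Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, Tohoku Math. J. 47 (1995).

\bibitem[B]{B} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).

\bibitem[CM]{CM} H. Cobo and H. Mourtada, \emph{Jet schemes of quasi-ordinary surface singularities}, arXiv:1701.00674.

\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[dFW]{dFW} T. de Fernex and S.-H. Wang, \emph{Families of jets of arc type and higher (co)dimensional Du Val singularities}, arXiv:2306.08291.

\bibitem[DS]{DS} E. De Negri and E. Sbarra, \emph{On jet schemes of Pfaffian ideals}, Collect. Math. 70 (2019).

\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

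\bibitem[D]{D} R. Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[EM]{EM} L. Ein and M. Musta\c t\u a, \emph{Jet schemes and singularities}, arXiv:math/0612862.

\bibitem[HS]{HS} C. Haase and J. Schicho, \emph{Lattice polygons and the number $2i+7$}, Amer. Math. Monthly 116 (2009).

\bibitem[I]{I} S. Ishii, \emph{The arc space of a toric variety}, J. Algebra 278 (2004).

\bibitem[IK]{IK} S. Ishii and J. Koll\'ar, \emph{The Nash problem on arc families of singularities}, Duke Math. J. 120 (2003).

\bibitem[Mo1]{Mo1} H. Mourtada, \emph{Jet schemes of toric surfaces}, C. R. Math. Acad. Sci. Paris 349 (2011); arXiv:1012.2808.

\bibitem[Mo2]{Mo2} H. Mourtada, \emph{Jet schemes of normal toric surfaces}, Bull. Soc. Math. France 145 (2017); arXiv:1104.4297.

\bibitem[Mu]{Mu} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).

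\bibitem[N]{N} J. Nash, \emph{Arc structure of singularities}, Duke Math. J. 81 (1995).

\bibitem[Y]{Y} C. Yuen, \emph{Jet schemes of determinantal varieties}, Contemp. Math. 448 (2007).

\end{thebibliography}

\end{document}
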